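# Exact Cancellation of Nuclear Feedback in an Optically Controlled Quantum Dot Spin Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light that initializes and reads a quantum dot spin also drives the host nuclei out of equilibrium, so the qubit's response depends on its history. Hole qubits weaken this feedback but do not remove it. We show theoretically that it can be cancelled by choosing at random between each pump pulse and its complex conjugate. For pulses that are instantaneous on the nuclear time scale, the cancellation is exact for every hyperfine interaction, number of nuclei and preset rotation sequence. Among helicity sequences of π pulses, only independent fair choices give this guarantee. For pulses of any length, the drift term of the standard feedback theory vanishes identically. For ideal 10 ps pulses and typical couplings, we bound the remaining imbalance of nuclear flips by 10⁻⁴ of the largest flip probability.

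---

Quantum computation and communication need qubits that respond to a pulse in the same way each time it is applied. Spins in III-V quantum dots (QDs) often do not. Optical pumping alters the nuclear spins, whose Overhauser field in turn alters the pumping, and the result is frequency locking and hysteresis [1–3]. De Greve *et al.* found this feedback to be at least 30 times weaker for a hole than for an electron [4]. Carter *et al.* later observed strong feedback for a hole, acting through the unpaired electron of the trion [5], and nuclear distortions still appear in recent electron Ramsey data [6]. The present remedy is to interleave two sequences that end in opposite spin states [7]. It is used even for a hole with a 20 μs echo time [8]. Interleaving balances the spin that reaches the readout, but the same transition is pumped every time.

Here we symmetrize the pump itself. Several ingredients are known. Modulating the helicity suppresses ordinary optical orientation of nuclei [9], although pulse trains can polarize nuclei regardless of helicity [10]. Detuning controls the direction of nuclear flips [11], and randomizing gates is a standard way to simplify noise [12]. The difficulty is that pumping is dissipative, and periodic pumping can lower the nuclear entropy [13]. Yang and Sham distinguish *drift* feedback, due to unequal up and down flip rates, from *diffusion* feedback, due to rates that vary with the Overhauser field [14]. To our knowledge, no protocol that polarizes the qubit has been shown to eliminate both. The protocol below does so in the short-pulse limit. All results are theoretical, and the proofs are in the Supporting Material.

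We use the double Λ-system of Ref. [4], with the magnetic field along $x$, the optical axis along $z$, and $\hbar=1$. Let $P_g$ and $P_e$ project onto the ground and trion doublets. A *spin operator* is a linear combination of the $\sigma_\alpha P_g$ and $\sigma_\alpha P_e$. In a frame rotating at the center of the four optical lines, the dot obeys

$$\dot\rho=-i\Big[S(t)+\sum_j\big(E_jD_j+E_j^*D_j^\dagger\big),\rho\Big]+\sum_j\gamma_j\Big(D_j^\dagger\rho D_j-\tfrac12\{P_e,\rho\}\Big). \tag{1}$$

Here $S$ is a Hermitian spin operator containing the Zeeman terms, $\mathbf E(t)=(E_H,E_V)$ is the laser envelope, and $\Gamma=\gamma_H+\gamma_V$ is the trion decay rate. The dipole operators are $D_j=|e\rangle\langle g|\otimes q_j$, with $q_H=1$ and $q_V=i\sigma_z$ for a heavy hole. We call the dot *unpolarized* if its state has the form $\rho_u=(1-p)P_g/2+pP_e/2$.

The protocol is as follows. Independently for each pulse that can create a trion, apply

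$$e^{i\varphi}\,\mathbf E(t)\quad\text{or}\quad e^{i\varphi}\,\mathbf E(t)^*, \tag{2}$$

according to a recorded fair bit $s=\pm1$, with $\varphi$ uniformly random. Conjugation reverses the helicity and reflects the spectrum about the line center. The rest of the sequence is arbitrary, provided it does not depend on the random choices or on detected photons.

The qubit is still initialized, with a known sign $s$. A long narrowband pulse pumps it fully into one of the two spin states. A single resonant circular π pulse gives a polarization of $0.50\pm0.01$ for the parameters of Ref. [4]. In a waveguide with the branching ratio of about 15 reported in Ref. [15], a single line-selective π pulse gives 0.94. Fringes are recovered by weighting each count by $ss'$, where $s'$ is the bit of the readout pulse. Ideal rotation pulses need no change, so all SU(2) rotations remain available.

We first treat pulses as instantaneous on the nuclear time scale, as is usual for picosecond control [3,13]. Each pulse then acts on the dot alone through Eq. (1), Zeeman precession included. Between pulses the trion decays, and the dot and nuclei evolve under *any* time-dependent Hamiltonian that commutes with $P_e$. This covers contact, Ising and noncollinear hyperfine terms in both doublets. It also covers quadrupolar and dipolar terms, ideal rotations and classical charge noise. Let $d$ be the dimension of the nuclear Hilbert space, and let a bar denote the average over Eq. (2).

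Our main result is that *if the dot starts unpolarized and the nuclei maximally mixed, then*

$$\bar\rho(t)=\rho_u(t)\otimes \mathbb 1/d\qquad\text{for all }t. \tag{3}$$

The nuclei still flip and still dephase the qubit, but their distribution never shifts or narrows. Once the last trion has decayed, the statistics of a new experiment are independent of which sequences preceded it. Forward and backward delay scans therefore give the same expected fringes.

Nor can the light sustain a polarization that was present at the start. Suppose that every spin, including that of the dot, depolarizes at a rate of at least $\kappa$. For any initial state without optical coherence, the relative entropy $F$ between $\bar\rho$ and the state (3) with the same trion population satisfies

$$F(t)\le e^{-\kappa t}F(0). \tag{4}$$

Thus there is no second stable branch at any coupling strength.

Randomness is necessary for this guarantee. Consider ideal circular π pulses whose helicities have an arbitrary joint distribution. *Every bath stays maximally mixed, under every Hamiltonian of the above class, if and only if the helicities are independent and fair.* Fixed, alternating and slowly modulated helicities all fail. They still fail when fixed or random qubit rotations are inserted between the pump pulses, as in interleaving.

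We next keep the hyperfine interaction on during the pulses and allow them any length. As in Ref. [14], we treat the Overhauser field exactly and nuclear flips to second order. Let $m$ and $m'$ be nuclear configurations that differ at one nucleus. The dot has spin Hamiltonians $H_m$ and $H_{m'}$ in these configurations, and a spin operator $V$ connects them. The quantity $a=2\|H_{m'}-H_m\|$ is the Overhauser shift due to that one flip.

Take a time window that starts with the dot unpolarized and contains pump pulses of total duration $t_p$. Let $W_*$ be the largest probability of this flip in any part of the window, from any state of the dot (Sec. V gives the precise definition). The averaged flip probabilities obey

$$\big|W_{m\to m'}-W_{m'\to m}\big|\le 2at_p\Big(W_*+\frac{\|V\|}{\Gamma}\sqrt{W_*}\Big). \tag{5}$$

The feedback function of Ref. [14] is built from up and down rates evaluated at the same Overhauser field, which amounts to setting $a=0$. By Eq. (5), these rates are equal at every Overhauser field, so the drift feedback vanishes. This holds even for the 26 ns pump of Ref. [4]. The diffusion feedback of Ref. [3] is driven by the oscillation of the trion number with the Ramsey phase. That oscillation also vanishes on average, because rotations do not change an unpolarized state.

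Equation (5) bounds everything that remains at this order. It simplifies when the static fields lie along $x$ and the pulses are H-polarized, V-polarized, or resonant, circular and unchirped. If the nuclear transition frequency is below $\Gamma$ and the window includes free evolution for a time $2/\Gamma$, then

$$\big|W_{m\to m'}-W_{m'\to m}\big|\le\varepsilon W_*,\qquad \varepsilon=6at_p. \tag{6}$$

The factor $\varepsilon$ does not depend on the Ramsey or echo delay. A total hyperfine constant of 100 μeV [3] shared among $10^5$ nuclei gives $a\approx1.5\times10^{6}\ \mathrm{s^{-1}}$. With one 10 ps pulse per cycle, $\varepsilon<10^{-4}$. Without randomization the imbalance can be comparable to $W_*$, since a polarized spin drives flip-flops in only one direction. The factor of 30 in Ref. [4] is a different quantity, a measured ratio between two carriers. The present reduction applies to either carrier, in addition to that gain.

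These results have limits. They do not lengthen $T_2$, and they exclude operations conditioned on $s$. For a 26 ns pump, Eq. (6) gives only $\varepsilon\approx0.24$, and diffusion feedback through the pump lineshape can survive. Equation (1) omits phonon sidebands, thermal polarization of the qubit, and cavities narrow enough to resolve the four lines. Finally, an error $\Delta$ in the assumed line center can add up to $4|\Delta|t_p$ to $\varepsilon$. The resulting drift is odd in $\Delta$, so it cancels for symmetric fluctuations of the line center alone. A static offset must be calibrated out, and we expect that calibration to set the practical limit.

In conclusion, random conjugation of the pump pulses removes nuclear feedback exactly in the short-pulse limit, while retaining initialization, rotations and readout. For finite pulses it cancels the drift and leaves a remainder set by the coupling of a single nucleus. Hysteresis-free operation therefore does not require a weak hyperfine interaction. The sawtooth fringes of Refs. [3,5] offer a direct test: with short randomized pump pulses, they should become sinusoidal.

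---

# Supporting Material

## I. Symmetry of the randomized drive

Let $\Theta$ be time reversal, acting on each doublet as complex conjugation followed by $i\sigma_y$. It commutes with $P_e$ and $D_j$, and it sends any spin operator $V$ to $-V^\dagger$. These properties hold for arbitrary $q_j\in\mathrm{SU}(2)$, the general form allowed by Kramers symmetry. Light-hole mixing therefore does not affect Eqs. (3)–(5).

Suppose $\rho(t)$ solves Eq. (1) with drive $\mathbf E$. Then:

- $e^{i\varphi P_e}\rho\, e^{-i\varphi P_e}$ solves it with drive $e^{i\varphi}\mathbf E$.
- $\Theta\rho\Theta^{-1}$ solves it with drive $-\mathbf E^*$ and the *same* $S(t)$, because $\Theta$ reverses the signs of both $i$ and $S$.

Both operations preserve the distribution (2) and any unpolarized initial state. Hence $\bar\rho(t)$ commutes with $P_e$ and with $\Theta$. A Hermitian $2\times2$ matrix that commutes with $\Theta$ is a multiple of the identity. By linearity, we obtain:

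**(A)** *For any $S(t)$, the averaged evolution preserves $\mathrm{span}\{P_g,P_e\}$ at all times, including times within a pulse.*

The same argument applies to the adjoint evolution.

## II. Initialization, readout and rotations

Start from $P_g/2$ with fixed Zeeman splittings $\delta_h$ and $\delta_e$. An ideal circular π pulse of helicity $s$ leaves population-weighted Bloch vectors $-s\hat z/2$ in the ground doublet and $s\hat z/2$ in the trion doublet. For $\gamma_H=\gamma_V$, decay transfers only the $z$ component. In the frame precessing with the hole, the returned vector has length

$$\Big|\frac\Gamma2\int_0^\infty e^{-\Gamma t-i\delta_ht}\cos(\delta_et)\,dt\Big|\le\frac\Gamma4\Big(\frac1{|\delta_e-\delta_h|}+\frac1{\delta_e+\delta_h}\Big).$$

This is below 0.01 for $\Gamma^{-1}=1$ ns, $\delta_h/2\pi=30.2$ GHz and $\delta_e/2\pi=35$ GHz [4]. A later pulse of helicity $s'$ creates a trion with probability $(1+s'\langle\sigma_z\rangle)/2$. Since $\langle\sigma_z\rangle$ is odd in $s$, weighting by $ss'$ isolates the fringe.

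In a waveguide, let $\beta=\gamma_H/\Gamma$. A V-polarized π pulse that resolves the two V lines takes $|g,-x\rangle$ to $|e,+x\rangle$, which decays to $|g,+x\rangle$ with probability $\beta$. The polarization is $\frac12+\frac12(2\beta-1)=\beta$, or 0.94 for a branching ratio of 15. The conjugate pulse addresses the other V line and gives $-\beta$.

A rotation pulse that leaves some trion population should be randomized like a pump pulse and counted in $t_p$. Since $\Theta$ commutes with every SU(2) rotation, the conjugate pulse implements the same gate with the same average fidelity.

## III. Exact cancellation for short pulses

The operator $\rho_u\otimes\mathbb 1/d$ is a function of $P_e$, so it commutes with every Hamiltonian allowed between pulses. Decay only changes $p$, according to $\dot p=-\Gamma p$. Each pulse is drawn independently of the state it meets, so the averaged pulse acts on the averaged state. By (A), it too only changes $p$. Induction over the pulses proves Eq. (3). For charge noise, apply this argument to each realization.

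The result also constrains individual pulse sequences. Suppose a nuclear measurement outcome has equilibrium probability $\eta$. By Markov's inequality, its probability at a given time exceeds $\sqrt\eta$ for at most a fraction $\sqrt\eta$ of the sequences.

For Eq. (4), the adjoint form of (A) shows that $p=\mathrm{Tr}\,P_e\bar\rho$ evolves independently of the spins. Thus $\bar\rho$ and the reference state (3) keep equal values of $p$. Regard the system as a doublet label $M$ together with spins $k=0,\dots,N$ of dimensions $d_k$, where $k=0$ is the dot spin. Writing $\mathcal S$ for the von Neumann entropy,

$$F=\sum_k\ln d_k-\mathcal S(0,\dots,N\,|\,M).$$

Pulses, decay and Hamiltonian evolution act on both states through the same channel, so they cannot increase $F$ [16]. Depolarization adds $\kappa\sum_k(R_k\bar\rho-\bar\rho)$ to the equation of motion, where $R_k$ replaces spin $k$ by its maximally mixed state. Any excess rate above $\kappa$ can only lower $F$ further.

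We use the standard argument behind Han's inequality [17]. First,

$$F(R_k\bar\rho)-F(\bar\rho)=\mathcal S(k\,|\,\text{all else})-\ln d_k.$$

Strong subadditivity and the chain rule give $\sum_k\mathcal S(k|\text{all else})\le\mathcal S(0,\dots,N|M)$. The differences above therefore sum to at most $-F$. Convexity of relative entropy gives $\dot F\le-\kappa F$, which proves Eq. (4).

## IV. Necessity of independent helicities

Sufficiency follows from Eq. (3). For necessity, take $n$ pulses and a bath of $n$ maximally mixed spins-1/2. Immediately after pulse $j$, flip the spin in the ground doublet only, and then swap the dot spin with bath spin $j$. Both operations commute with $P_e$.

Suppose the dot is in the state $\rho_u$ before the pulse, and set $\mu_j=1-2p$. After the pulse and the flip, $|g,s_j\rangle$ and $|e,s_j\rangle$ each have weight $(1-p)/2$. The other two states each have weight $p/2$. The swap therefore leaves bath spin $j$ in the state $(1+s_j\mu_j\sigma_z)/2$.

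It leaves the dot in the uncorrelated state $\mathbb 1/4$, which inserted rotations do not change. The argument can thus be repeated at the next pulse. We have $\mu_1=1$, and decay between pulses makes every later $\mu_j$ positive. For any set $J$ of bath spins,

$$\Big\langle\prod_{j\in J}\sigma_z^{(j)}\Big\rangle=\overline{\prod_{j\in J}s_j}\;\prod_{j\in J}\mu_j.$$

A maximally mixed bath requires this to vanish for every nonempty $J$. All nontrivial Fourier coefficients of the distribution of $(s_1,\dots,s_n)$ then vanish, so that distribution is uniform. By continuity, a nonzero correlation persists if the flip and swap take a short finite time.

This bath is a worst case. The construction rules out a universal guarantee for other sequences, but does not estimate their feedback in a particular QD.

## V. Pulses of finite duration

Let the window be $[0,T]$, containing nonoverlapping pulses. Let $\nu$ be the nuclear energy of $m'$ minus that of $m$. Let $U_m$ be the unitary propagator of the dot and emitted field that yields Eq. (1) with $S=H_m$. Ideal rotations between pump pulses are included in both $H_m$ and $H_{m'}$. The flip amplitude is

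$$A(t,t')=\int_{t'}^{t}du\,e^{i\nu u}\,U_{m'}(t,u)\,V\,U_m(u,t').$$

Then $W_{m\to m'}=\overline{\|A(T,0)\psi\|^2}$, where $\psi$ purifies the initial dot state and the field starts in vacuum. The reverse amplitude follows from $m\leftrightarrow m'$, $V\to V^\dagger$ and $\nu\to-\nu$.

We define $W_*$ as the supremum of the squared norms of these two amplitudes, with vacuum input, over:

- all subintervals and normalized initial dot states;
- all draws of the pulses;
- all replacements of $H_m$ and $H_{m'}$ by time-dependent convex combinations of the two.

**Step 1: equalize the Overhauser fields during the pulses.** Perturb the Hamiltonians before and after the flip by $\lambda K_1(t)$ and $\lambda K_2(t)$. Then

$$\partial_\lambda A(T,0)=-i\int_0^T dt\,\big[A(T,t)K_1U_m(t,0)+U_{m'}(T,t)K_2A(t,0)\big],$$

and consequently

$$|\partial_\lambda W|\le2W_*\int\big(\|K_1\|+\|K_2\|\big)\,dt. \tag{S1}$$

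During the pulses only, replace both Hamiltonians by their mean. Here $\|K_1\|=\|K_2\|=a/4$, so each flip probability changes by at most $at_pW_*$. This accounts for the first term of Eq. (5). Steps 2 and 3 use the modified Hamiltonians.

**Step 2: locate the imbalance.** Let $\Lambda_{m'm}(t,u)X=\mathrm{Tr}_{\rm field}[U_{m'}XU_m^\dagger]$, with vacuum input. Let $\rho_m$ be the dot state in configuration $m$. Expanding the norm gives

$$W_{m\to m'}=2\,\mathrm{Re}\iint_{u<t}e^{-i\nu(t-u)}\;\overline{\mathrm{Tr}\big[V^\dagger\Lambda_{m'm}(t,u)\big(V\rho_m(u)\big)\big]}. \tag{S2}$$

Conjugating the integrand of the reverse probability gives the same expression, with $\rho_{m'}V$ in place of $V\rho_m$. The imbalance is thus generated by $V\rho_m-\rho_{m'}V$.

For $u$ between pulses, the average factorizes into earlier and later pulses. By (A), $\bar\rho_m(u)$ and $\bar\rho_{m'}(u)$ are unpolarized. They are also equal: the pulses now act identically in both configurations, and the evolution of $\rho_u$ between pulses does not depend on $S$. Since $\rho_u$ commutes with $V$, these times contribute nothing.

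For $u$ within pulse $j$, averaging over earlier pulses leaves a common state $\rho(u)$ and the source $[V,\rho(u)]$. For Hermitian $V$, the operator $-i[V,\rho]$ is the first-order effect of adding a kick proportional to $V$ to $S(t)$. By (A), its averaged propagation to any time within the pulse lies in $\mathrm{span}\{P_g,P_e\}$. Linearity extends this to every spin operator $V$.

Since $\mathrm{Tr}\,V^\dagger P_g=\mathrm{Tr}\,V^\dagger P_e=0$, times $t$ in the same pulse contribute nothing. The source is traceless, so at the end $t_j$ of the pulse

$$\int_{\text{pulse }j}du\,e^{i\nu u}\,\overline{\Lambda(t_j,u)[V,\rho(u)]}=y_jQ,\qquad Q=\tfrac12(P_e-P_g).$$

To bound $y_j$, take the trace with $P_e$ and set $B=\Lambda^\dagger(P_e)$. Because $0\le B\le1$, we have $|\mathrm{Tr}\,B[V,\rho]|\le\|[B-\frac12,V]\|\le\|V\|$. Hence

$$\sum_j|y_j|\le\|V\|\,t_p. \tag{S3}$$

**Step 3: propagate the remainder.** Define

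$$\mathcal G_u(X)=\int_u^Tdt\,e^{-i\nu t}\,\overline{\mathrm{Tr}[V^\dagger\Lambda_{m'm}(t,u)X]}.$$

The remaining imbalance is $2\,\mathrm{Re}\sum_jy_j\mathcal G_{t_j}(Q)$. For rank-one $X$, the quantity $\mathcal G_u(X)$ is an averaged matrix element of the reverse amplitude. The singular value decomposition therefore gives $|\mathcal G_u(X)|\le\sqrt{W_*}\,\|X\|_1$.

Between pulses, the generators of $\Lambda_{m'm}$ and $\Lambda_{mm}$ differ by left multiplication by $-iK$, where $K=H_{m'}-H_m$. During pulses they agree. By (A) and trace preservation, $\overline{\Lambda_{mm}(u,t_j)Q}=c(u)Q$, and this has zero trace with $V^\dagger$. Duhamel's formula then gives

$$\mathcal G_{t_j}(Q)=-i\int du\,c(u)\,\mathcal G_u(KQ),$$

where $u>t_j$ runs over times outside the pulses.

At those times $c$ decays at the rate $\Gamma$. A pulse cannot increase $|c|$, since channels contract the trace norm. Thus $\int|c|\,du\le1/\Gamma$. With $\|KQ\|_1\le a$, we find

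$$|\mathcal G_{t_j}(Q)|\le a\sqrt{W_*}/\Gamma.$$

Together with Eq. (S3), this gives the second term of Eq. (5) and completes its proof.

**Step 4: the Voigt geometry.** Conjugation by $\sigma_x$ preserves fields along $x$ and sends $(E_H,E_V)$ to $(E_H,-E_V)$. For the pulses assumed in Eq. (6), it preserves the distribution (2). It also reverses the transverse part of $V$, which therefore cannot contribute to $y_j$. In Eqs. (S3) and (5), we may then replace $\|V\|$ by $\|V_\parallel\|$, where $V_\parallel=\sigma_x(v_gP_g+v_eP_e)$ is the longitudinal part.

To bound $W_*$ from below, start in a $\sigma_x$ eigenstate of the doublet with the larger $|v|$ and evolve freely for a time $2/\Gamma$. Keep only the outcome in which no photon is emitted and the dot state is unchanged. Let $\nu'$ be the nuclear frequency including its Knight shift, with $|\nu'|\le\Gamma$ by assumption. Then

$$\sqrt{W_*}\ge\frac{2\|V_\parallel\|}{e}\,\frac{|\sin(\nu'/\Gamma)|}{|\nu'|}\ge0.6\,\frac{\|V_\parallel\|}{\Gamma}.$$

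Since $2(1+1/0.6)<6$, Eq. (6) follows.

## VI. Residual polarization and line-center errors

Equation (6) bounds the nuclear polarization in the usual rate-equation description. Take $N$ nuclei of spin $I$, with optical flip rates $W/T$ and depolarization rate $\kappa$. Define the gain $G=\max W_*/(\kappa T)$, with the maximum taken over all transitions. Let $F$ now be the relative entropy of the populations $\pi_m$ with respect to the uniform distribution.

As in Sec. III, half of the depolarization contributes at most $-\kappa F/2$ to $\dot F$. Add the other half to the optical rates. The forward and backward rates of each pair of configurations then satisfy

$$w+w'\ge\frac{\kappa}{2I+1},\qquad |w-w'|\le\varepsilon G\kappa.$$

Using $\ln x\le2(\sqrt x-1)$ and completing the square, the contribution of that pair to $\dot F$ is

$$(w\pi-w'\pi')\ln\frac{\pi'}{\pi}\le-2\big(\sqrt\pi-\sqrt{\pi'}\big)\big(w\sqrt\pi-w'\sqrt{\pi'}\big)\le\frac{(w-w')^2(\pi+\pi')}{2(w+w')}.$$

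Each configuration has at most $2IN$ neighbors. Summing over pairs gives $F\le N(2I+1)^2\varepsilon^2G^2$ at long times. Hoeffding's lemma and the variational formula for relative entropy [17] bound the mean fractional polarization by $\sqrt{2F/N}$. It is therefore at most

$$\sqrt2\,(2I+1)\,\varepsilon G.$$

Finally, a line-center error adds $\Delta(P_e-\frac12)$ to the Hamiltonian. Between pulses, this only shifts the uniformly random phases $\varphi$. During pulses, Eq. (S1) bounds the change of each flip probability by $2|\Delta|t_pW_*$, with $W_*$ now also taken over intermediate offsets. This gives the stated addition of $4|\Delta|t_p$ to $\varepsilon$.

For $H_m=H_{m'}$, applying $\Theta$ to Eq. (S2) exchanges $(V,\nu,\Delta)$ with $(-V^\dagger,-\nu,-\Delta)$. Hence $W_{m\to m'}(\Delta)=W_{m'\to m}(-\Delta)$, and the drift is odd in $\Delta$.
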